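\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eps}{\epsilon}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\capa}{cap}

\title{Spectral Sparsification in One Pass with Optimal Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every graph on $n$ vertices has a $(1\pm\eps)$-spectral sparsifier with $\Oh(n\eps^{-2})$ edges. We show that one can be computed in a single pass over the edges, in polynomial time, using $\Oh(n\eps^{-2})$ words of $\Oh(\log n)$ bits. This holds for every $\eps$, and it matches the known lower bound on the number of bits needed just to store the answer. The resparsification algorithm of Kyng, Pachocki, Peng and Sachdeva uses a factor $\log n$ more space, and the algorithm of Cohen-Addad, Woodruff, Xie and Zhou uses a factor $\poly(\log\log n)$ more.

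Our main tool is a continuous resparsification game whose error bound has no logarithmic factor, provided that the directions of large error are spread out. We enforce this by randomly resparsifying only subgraphs of high girth. The remaining edges close short cycles, so each of them can be stored in $o(\log n)$ bits.
\end{abstract}

\section{Introduction}

\paragraph{Graph Sparsifiers.}
A $(1\pm\eps)$-spectral sparsifier of a weighted graph $G$ is a reweighted subgraph $H$ whose Laplacian satisfies $(1-\eps)L_G\preceq L_H\preceq(1+\eps)L_G$. The notion is due to Spielman and Teng~\cite{ST11} and strengthens the cut sparsifiers of Bencz\'ur and Karger~\cite{BK96}. Batson, Spielman and Srivastava~\cite{BSS12} proved that $\Oh(n\eps^{-2})$ edges always suffice. Such a sparsifier occupies $\Oh(n\eps^{-2}\log n)$ bits. Carlson, Kolla, Srivastava and Trevisan~\cite{CKST19} showed that, for $\eps=\omega(n^{-1/4})$, every data structure that approximates all cuts within $1\pm\eps$ needs $\Omega(n\eps^{-2}\log n)$ bits.

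\paragraph{Semi-streaming algorithms.}
Suppose now that the edges arrive one at a time and can be read only once. Ahn and Guha~\cite{AG09} constructed cut sparsifiers in this model, and Kelner and Levin~\cite{KL13} proposed to maintain a spectral sparsifier by resampling it whenever it grows too large. Kyng, Pachocki, Peng and Sachdeva~\cite{KPPS17} modeled repeated resampling as a game and showed that its errors do not accumulate. This gives $\Oh(n\eps^{-2}\log n)$ words of space and $\Oh(m\log^2n)$ time for a stream of $m$ edges. The logarithm in the space bound is inherent to independent sampling.

The best space bound that we know of is due to Cohen-Addad, Woodruff, Xie and Zhou~\cite{CWXZ25}. They shorten the stream by online sampling~\cite{CMP16} and then apply merge-and-reduce with linear-size sparsifiers. The merge tree has depth $\Theta(\log\log n)$, which leads to $n\eps^{-2}\poly(\log\log n)$ words and polynomial time. They ask whether sparsification needs more space in a stream than it does offline. For clustering and subspace embeddings, the overhead of the merge tree can be removed by encoding its contents relative to a coarse solution~\cite{CWWZ25,WWXZ26}. Applied to a Laplacian, however, a subspace embedding with dense rows takes $\Omega(n^2)$ words.

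\subsection{Our Results: Resparsification Without Overhead}

We show that for graphs the stream costs only a constant factor in space. As in~\cite{CWXZ25}, the stream has at most $\poly(n)$ edges, their weights are positive integers bounded by $\poly(n)$, and a word has $\Oh(\log n)$ bits.

\begin{theorem}[Optimal-Space Streaming Sparsification]\label{thm:main}
For every $\eps\in(0,1)$ there is a randomized algorithm that makes one pass over the edges of a graph $G$ on $n$ vertices and, with probability $1-1/\poly(n)$, outputs a $(1\pm\eps)$-spectral sparsifier of $G$ with $\Oh(n\eps^{-2})$ edges. It runs in polynomial time and uses $\Oh(n\eps^{-2})$ words, including all working memory.
\end{theorem}

By~\cite{CKST19} the space bound is optimal for $\eps=\omega(n^{-1/4})$, even for cut sparsifiers. Unless $\eps$ is very small, the algorithm also tolerates an adaptive input.

\begin{theorem}\label{thm:robust}
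For $\eps\ge1/\polylog n$, Theorem~\ref{thm:main} holds at every point of the stream, even if each edge is chosen by an adversary who sees the memory of the algorithm.
\end{theorem}

We do not match the nearly linear running time of~\cite{KPPS17}, and the constants in our bounds are very large. We leave open whether optimal space and nearly linear time can be achieved together.

\paragraph{Framework and Techniques.}
Random resampling with $\Oh(n\eps^{-2})$ edges fails locally. For constant $\eps$, a small dense cluster is sampled badly with constant probability, and a graph can contain many such clusters. Merge-and-reduce has no such failures, but it stores too many edges. We use each method where the other is weak.

Edges first enter a \emph{pool} maintained by merge-and-reduce. A pool edge whose endpoints are joined by a short path in a small reference graph is stored as that path, in $o(\log n)$ bits. If no small reference graph serves all the pool edges, then the greedy spanner construction~\cite{ADDJS93} finds a dense subgraph of high girth. We remove weight from this subgraph, in the manner of Misra and Gries~\cite{MG82}, and hand it to a random walk on edge weights that preserves degrees.

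High girth bounds the error of the walk on every small vertex set, with certainty. It follows that eigenvectors of the error with large eigenvalues are spread out. Related connections between local sparsity and spectra appear in~\cite{BL06,BL13}. In Section~\ref{sec:game} we prove that this spreading removes the logarithm from the martingale bound of~\cite{KPPS17}. Our game borrows sub-isotropic steps and a concave variance term from Bansal's rounding walk~\cite{Ban19}. As in Goranci et al.~\cite{GKPZZ26}, the normalizing matrix grows with the stream.

Section~\ref{sec:large} carries out this plan for $\eps\ge1/\polylog n$. For smaller $\eps$, Section~\ref{sec:small} averages independent coarse sparsifiers. Following an idea of Bansal, Jiang and Meka~\cite{BJM23}, we suppress the large directions of their covariance, so that the sharp matrix concentration inequalities of~\cite{BBvH23,BvH24} apply.

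\section{Preliminaries}

We assume that $n$ is large, and write $\log$ for $\log_2$. ``With high probability'' means with probability at least $1-n^{-c}$, for any desired constant $c$. It suffices to achieve error $\Oh(\eps)$ for $\eps$ below a small constant. We may assume $\eps\ge n^{-1/2}$, since otherwise the whole weight matrix fits in memory. Throughout,
\[
\mu=n^{-4},\qquad \zeta=n^{-1}.
\]

\paragraph{Laplacians and Sparsifiers.}
For an edge $e=uv$, let $b_e$ be the difference of the standard basis vectors of $u$ and $v$, so that $L_G=\sum_e w_eb_eb_e^\top$. Parallel edges are kept distinct and form a cycle of length two. We write $\norm{x}_M^2=x^\top Mx$. The notation $\pm E\preceq M$ means $-M\preceq E\preceq M$, and $A[U]$ is the principal submatrix of $A$ on $U$.

If all weights are at least $1$, the nonzero eigenvalues of $L_G$ are at least $n^{-2}$. This lets us remove a regularizer.

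\begin{fact}\label{fact:reg}
Let $G$ have weights at least $1$, and let $E$ be a linear combination of the matrices $b_eb_e^\top$ for $e\in G$. If $\pm E\preceq\eps(L_G+2n\mu I)$, then $\pm E\preceq2\eps L_G$.
\end{fact}

\paragraph{Computing in Small Space.}
All stored numbers are dyadic rationals with $\Oh(\log n)$ bits. An algorithm aborts if it is about to exceed its time or space bound. Let $A$ be an $N\times N$ positive semidefinite matrix whose entries we can compute and whose nonzero eigenvalues lie between $1/\poly(n)$ and $\poly(n)$. Richardson iteration applies $A^\dagger$ to a vector, to any inverse polynomial accuracy, in polynomial time and $\Oh(N)$ extra words. The power method has the same costs, and traces can be computed one basis vector at a time.

\begin{lemma}[\textsc{Reduce}]\label{lem:reduce}
Let $\gamma\ge1/\polylog n$. Let $U$ be a graph with $N\le\poly(n)$ edges, which we can enumerate, and with weights between $1/\poly(n)$ and $\poly(n)$. In polynomial time we can find a reweighted subgraph $U'$ with $\Oh(n\gamma^{-2})$ edges and $(1-\gamma)L_U\preceq L_{U'}\preceq L_U$. The extra space is $\Oh(n)$ words plus $\Oh((N+n\gamma^{-2})\log\log n)$ bits.
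\end{lemma}

\begin{proof}
Run the barrier algorithm of~\cite[Lemmas 3.3--3.5]{BSS12} with potential bounds $\eps_L=\eps_U=\gamma_0=\gamma/20$ and barrier shifts $\delta_L=1$, $\delta_U=1/(1-4\gamma_0)$. Each iteration assigns to every edge two scores $\mathsf U_e\ge0$ and $\mathsf L_e$, with
\[
\textstyle\sum_e\mathsf U_e\le1/\delta_U+\eps_U=1-3\gamma_0,\qquad \sum_e\mathsf L_e\ge1/\delta_L-\eps_L=1-\gamma_0 .
\]
It may add $s$ times any edge for which $\mathsf U_e\le1/s\le\mathsf L_e$. After $\Oh(n\gamma^{-2})$ iterations, a multiple of the result is the required $U'$.

Some edge has $\mathsf L_e\ge(1+\gamma_0)\mathsf U_e+\gamma_0/N$. The scores are computed from linear systems and traces that are polynomially well conditioned, since the eigenvalues stay at distance at least $1/\gamma_0$ from the barriers. So we can find such an edge, up to negligible error, together with a valid $s$ that has $\Oh(\log(1/\gamma))$ significant bits and an exponent of size $\Oh(\log n)$. We append these $\Oh(\log\log n)$ bits to a list kept for that edge. An output weight is obtained by summing a list.
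\end{proof}

\paragraph{Matrix Concentration.}
The following combines the edge universality theorem of Brailovskaya and van Handel~\cite[Section 2.2]{BvH24} with the Gaussian bound of~\cite[Corollary 2.2]{BBvH23}. We need it only in Section~\ref{sec:small}.

\begin{theorem}\label{thm:bvh}
Let $X$ be a sum of independent, mean zero, symmetric $n\times n$ random matrices, each of norm at most $R_0$. Suppose that $\norm{\Ex X^2}\le\sigma_0^2$, and that $\Ex(\tr YX)^2\le v_0^2$ for every symmetric $Y$ with $\norm{Y}_F\le1$. Then for every $s\ge0$, with probability at least $1-ne^{-s}$,
\[
\norm X=\Oh\bigl(\sigma_0+(\sigma_0v_0)^{1/2}\log^{3/4}n+v_0s^{1/2}+R_0^{1/3}\sigma_0^{2/3}s^{2/3}+R_0s\bigr).
\]
\end{theorem}

\section{A Continuous Resparsification Game}\label{sec:game}

Call a random vector $\xi$ \emph{sub-isotropic} if $\xi$ and $-\xi$ have the same distribution and $\Cov(\xi)\preceq16\diag(\Cov(\xi))$. This property is preserved by rescaling coordinates.

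\paragraph{The Game.}
Fix $\sigma$ with $1/\polylog n\le\sigma\le1/100$, and a step size $\delta$. Put $\lambda=800\sigma$. The state is a matrix $M$, initially $\mu I$, and a list of edges, initially empty. An edge $e$ has an initial weight $z_e$, a current weight $w_e\ge0$, and a smooth concave \emph{reserve function} $\psi_e$ with $\psi_e(0)=0$ and $0\le\psi_e'\le3\sigma^2$. Define
\[
E^\pm=\sum_e\Bigl(\pm(w_e-z_e)+\frac{\psi_e(w_e)}{\sigma}\Bigr)b_eb_e^\top,\qquad \rho_e=-4\psi_e''(w_e).
\]
The \emph{outlier space} $O^\pm$ is spanned by the solutions of $E^\pm x=\nu Mx$ with $\nu\ge\lambda$. An adversary who sees the whole history makes moves of two kinds.
\begin{enumerate}
\item \emph{Insert.} Add new edges with $w_e=z_e$. Add to $M$ any matrix that dominates the sum of $z_eb_eb_e^\top$ over the new edges.
\item \emph{Step.} Draw a sub-isotropic vector $\xi$ and set $w\leftarrow w+\delta\xi$. Every edge that can move in this step must satisfy
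\begin{equation}\label{eq:legal}
b_e^\top M^{-1}b_e\le2\rho_e,\qquad\text{and}\qquad (b_e^\top x)^2\le\frac{2\rho_e}{\log^2n}\norm{x}_M^2\quad\text{for all }x\in O^+\cup O^-.
\end{equation}
\end{enumerate}
We require a bound $B=\poly(n)$, with $B\ge1/\mu$, on the dimension, the numbers of edges and insertions, the weights, $|\psi_e''|$, $|\psi_e'''|$, $\norm\xi$ and $1/\Ex\norm\xi^2$. The reserve functions need only be defined on the range of possible weights.

\begin{theorem}\label{thm:game}
There is a $T=\poly(n)$ such that the following holds whenever $\delta$ is a sufficiently small inverse polynomial. With high probability the game has at most $T/\delta^2$ steps, and at all times
\[
\pm\sum_e(w_e-z_e)b_eb_e^\top\preceq3\lambda M.
\]
\end{theorem}

\subsection{Bounding the Second-Order Term}

Fix one sign and write $E=\sum_ef_e(w_e)b_eb_e^\top$ for the corresponding $E^\pm$. Put $X=M^{-1/2}EM^{-1/2}$ and $a_e=M^{-1/2}b_e$. We track
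\[
\Phi=\tr e^{\theta X},\qquad\theta=\frac{c'\log n}{\lambda},
\]
where $c'$ is a constant chosen later. Let $\nu_i$ and $y_i$ be the eigenvalues and orthonormal eigenvectors of $X$. The second derivative of $\Phi$ in a symmetric direction $Y$ is the positive semidefinite quadratic form
\[
\cQ(Y)=\theta\sum_{i,j}\frac{e^{\theta\nu_i}-e^{\theta\nu_j}}{\nu_i-\nu_j}\,(y_i^\top Yy_j)^2 ,
\]
where the quotient is read as a derivative if $\nu_i=\nu_j$.

\begin{lemma}\label{lem:hessian}
If $e$ satisfies~\eqref{eq:legal}, then, with $p_e=a_e^\top e^{\theta X}a_e$,
\[
\cQ(a_ea_e^\top)\le\frac{6\theta\rho_ep_e}{\lambda}+2\theta^2\norm{a_e}^4e^{2\theta\lambda}.
\]
\end{lemma}

\begin{proof}
Put $\alpha_i=(a_e^\top y_i)^2$. Condition~\eqref{eq:legal} says that $\sum_j\alpha_j\le2\rho_e$ and $\sum_{\nu_j\ge\lambda}\alpha_j\le2\rho_e/\log^2n$. At the cost of a factor $2$, we sum only over pairs with $\nu_i\ge\nu_j$. There are three cases.
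\begin{itemize}
\item If $\nu_i\le2\lambda$, the quotient is at most $\theta e^{2\theta\lambda}$. These pairs give the last term of the claim.
\item If $\nu_i>2\lambda$ and $\nu_j<\lambda$, the quotient is at most $e^{\theta\nu_i}/\lambda$. These pairs contribute at most $4\theta\rho_ep_e/\lambda$.
\item If $\nu_i>2\lambda$ and $\nu_j\ge\lambda$, the quotient is at most $\theta e^{\theta\nu_i}$. These pairs contribute at most $4\theta^2\rho_ep_e/\log^2n$, which is below $2\theta\rho_ep_e/\lambda$ for large $n$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:game}]
The sum $\sum_ew_e^2$ is at most $B^3$, and each step raises its expectation by at least $\delta^2/B$. So the expected number of steps is at most $B^4/\delta^2$. With $T=3n^cB^4$, there are more than $T/\delta^2$ steps with probability at most $n^{-c}/3$. Stop the game after $T/\delta^2$ steps, or as soon as $X$ has an eigenvalue above $3\lambda$.

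An insertion adds a matrix $M'$ to $M$, and adds to $E$ a matrix dominated by $3\sigma M'$. Each Rayleigh quotient $x^\top Ex/x^\top Mx$ therefore ends up at most the larger of $\lambda$ and its old value. By Courant--Fischer, the same holds for each $\nu_i$. So $\Phi$ grows by at most $Be^{\theta\lambda}$.

For a step, expand $\Phi$ to second order in $\delta$. The linear term has mean zero. The third derivative of $\Phi$ in a direction $Y$ is at most $\theta^3\norm Y^3\Phi$ in absolute value, by H\"older's inequality for traces. So the remainder is at most $B^{\Oh(1)}\delta^3\Phi$. Since $\cQ$ is positive semidefinite, $\xi$ is sub-isotropic and $(f_e')^2\le2$, the expected change of $\Phi$ is at most
\[
\frac{\delta^2}{2}\sum_e\Ex[\xi_e^2]\Bigl(\theta f_e''(w_e)\,p_e+32\,\cQ(a_ea_e^\top)\Bigr)+B^{\Oh(1)}\delta^3\Phi .
\]
Here $f_e''(w_e)=-\rho_e/(4\sigma)$, while $32\cdot6/\lambda\le1/(4\sigma)$. By Lemma~\ref{lem:hessian}, the terms containing $p_e$ have a nonpositive sum. The new potential $\Phi'$ thus satisfies
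\[
\Ex\,\Phi'\le(1+B^{\Oh(1)}\delta^3)\Phi+B^{\Oh(1)}\delta^2e^{2\theta\lambda}.
\]
The exponents of $B$ are absolute constants, because $\theta\le B$ for large $n$.

Choose $\delta$ so that $TB^{\Oh(1)}\delta\le1$. At the stopping time we then have $\Ex\Phi\le TB^{\Oh(1)}e^{2\theta\lambda}$. So an eigenvalue exceeds $3\lambda$ with probability at most $TB^{\Oh(1)}e^{-\theta\lambda}$, which is below $n^{-c}/3$ for large $c'$. Take a union bound over the two signs, and use $\psi_e\ge0$.
\end{proof}

At the price of logarithmic factors, a bound on leverage scores is enough to satisfy~\eqref{eq:legal}.

\begin{corollary}\label{cor:crude}
Let $\alpha=\omega(\log^3n)$ be at most $\polylog n$. Replace~\eqref{eq:legal} by the requirement that $w_e\ge\zeta$ and $w_eb_e^\top M^{-1}b_e\le1/\alpha$. Then Theorem~\ref{thm:game} holds with $3\lambda=\Oh(\sqrt{\log^3n/\alpha})$.
\end{corollary}

\begin{proof}
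Let $W=\poly(n)$ bound the weights, and take $\psi_e'(w)=\frac{\log^2n}{\alpha}\ln\frac{W+\zeta}{w+\zeta}$. This is allowed for some $\sigma^2=\Theta(\log^3n/\alpha)$. A moving edge has $\rho_e\ge2\log^2n/(\alpha w_e)\ge2\log^2n\cdot b_e^\top M^{-1}b_e$, and~\eqref{eq:legal} follows by Cauchy--Schwarz.
\end{proof}

\subsection{Choosing the Steps}

The next lemma supplies steps that nearly avoid the large directions of a given matrix. Its rescaling argument is adapted from~\cite{CLMMPS15}.

\begin{lemma}\label{lem:step}
Let $K\succeq0$ be an $N\times N$ matrix with $N,\norm K\le\poly(n)$ and $\tr K(I+K)^{-1}\le N/10$. Suppose we can compute its entries to any inverse polynomial accuracy. In polynomial time and $\Oh(N)$ extra words we can sample a sub-isotropic $\xi$ with
\[
\norm\xi\le2\sqrt N,\qquad\Ex\norm\xi^2\ge N/20,\qquad\norm{K^{1/2}\xi}\le\sqrt N,\qquad\Cov(K^{1/2}\xi)\preceq I.
\]
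\end{lemma}

\begin{proof}
Write $K=A^\top A$, where $A$ has columns $A_e$. Keep a diagonal matrix $S=\diag(s_e)$, initially $I$, and put $\Pi=(I+SKS)^{-1}$. Taking a Schur complement gives
\[
\frac1{\Pi_{ee}}-1=s_e^2q_e,\qquad\text{where}\quad q_e=A_e^\top\Bigl(I+\sum_{f\ne e}s_f^2A_fA_f^\top\Bigr)^{-1}A_e\le\norm K .
\]
Estimate these quantities within $0.1$. While some estimate exceeds $1$, halve the corresponding $s_e$. Each $s_e$ is halved $\Oh(\log n)$ times, and at the end $\Pi_{ee}\ge1/2.1$ for all $e$.

The numbers $q_e$ never decrease. So a coordinate that has been halved keeps $s_e^2q_e\ge0.9/4$, and hence $1-\Pi_{ee}\ge1/6$. Since $AS^2A^\top\preceq AA^\top$, we have $\tr(I-\Pi)\le N/10$. It follows that at least $0.4N$ coordinates end with $s_e=1$.

Draw a uniform $r\in\{\pm1\}^N$. Let $y$ be an accurate approximation of $\Pi r$, multiplied by an independent random sign, and put $\xi=Sy$. We have $\Cov(\Pi r)=\Pi^2\preceq I$ and $(\Pi^2)_{ee}\ge\Pi_{ee}^2>1/5$. So $\Cov(y)\preceq2I$ and $\Ex y_e^2\ge1/8$. This gives sub-isotropy and the first two bounds. The last two follow from $\norm{K^{1/2}S\Pi}\le\max_{s\ge0}\sqrt s/(1+s)=1/2$.
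\end{proof}

\subsection{Application to Online Sampling}

Both of our algorithms first shorten the stream, using a version of the online sampling of~\cite{CMP16} (Figure~\ref{fig:filter}). Let $G$ be the input so far and $G'$ the graph of the edges passed on so far. The rest of the algorithm maintains a graph $\widehat G$. We call $\widehat G$ \emph{accurate} if $L_{\widehat G}+\mu I$ and $L_{G'}+\mu I$ are within a factor $2$ of each other.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{5.4in}
$\textsc{Filter}(\alpha)$. For each arriving edge $e$, of weight $w_e$:
\begin{enumerate}
\item Compute $r_e$ within a factor $2$ of $b_e^\top(L_{\widehat G}+\mu I)^{-1}b_e$.
\item While $\zeta<w_e<1/(\alpha r_e)$, add $\pm\delta$ to $w_e$ with a uniformly random sign.
\item If $w_e\le\zeta$, discard $e$. Otherwise pass it on with weight $w_e$.
\end{enumerate}
\end{minipage}}
\caption{Shortening the stream.}\label{fig:filter}
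\end{figure}

\begin{lemma}\label{lem:filter}
Let $\alpha=\omega(\log^3n)$ be at most $\polylog n$. For as long as $\widehat G$ is accurate, $G'$ has $\Oh(\alpha n\log n)$ edges, with weights between $1$ and $\poly(n)$. With high probability, throughout this time, $G'$ is a sparsifier of $G$ with error $\Oh(\sqrt{\log^3n/\alpha})$. This holds for an adaptive input.
\end{lemma}

\begin{proof}
An edge that is passed on has at least its input weight, and satisfies $w_er_e\ge1/\alpha$. It therefore multiplies $\det(L_{G'}+\mu I)$ by at least $1+1/(4\alpha)$. This determinant stays between $\mu^n$ and $\poly(n)^n$, which bounds the number of edges.

Play the game with $M=L_G+\mu I$, letting each discarded edge keep its last weight. Until the conclusion of Corollary~\ref{cor:crude} fails, $L_{G'}+\mu I\preceq2M$. So a moving edge has $w_eb_e^\top M^{-1}b_e\le8/\alpha$, and the corollary applies. The discarded weights contribute at most $\zeta L_G$, and Fact~\ref{fact:reg} removes the regularizer.
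\end{proof}

\section{Streaming Sparsification via High-Girth Subgraphs}\label{sec:large}

After filtering, it remains to handle streams of small degree.

\begin{theorem}\label{thm:core}
Let $\Delta$ and $1/\eps$ be at most $\polylog n$. Consider an adaptively chosen stream in which every vertex meets at most $\Delta$ edges. With high probability, \textsc{GirthSparsify} maintains at all times a $(1\pm\Oh(\eps))$-spectral sparsifier, in a compressed form whose edges can be enumerated. It uses polynomial time and $\Oh(n\eps^{-2})$ words.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
Run \textsc{Filter} with $\alpha=\eps^{-2}\log^4n$. Represent each vertex by a sequence of copies, opening a new copy once the current one has received $\Delta$ edges of $G'$. For a suitable $\Delta=\Oh(\alpha\log n)$, there are at most $2n$ copies. Scale the weights to integers and give this stream to \textsc{GirthSparsify}.

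Identifying copies preserves spectral approximation. So the maintained sparsifier, scaled back, is an accurate $\widehat G$. By Lemma~\ref{lem:filter} and Theorem~\ref{thm:core}, it approximates $G$ with error $\Oh(\eps)$ at all times. To produce an explicit output with $\Oh(n\eps^{-2})$ edges, apply Lemma~\ref{lem:reduce} with $\gamma=\eps$. There is room for this, because $\widehat G$ has only $n\eps^{-2}\poly(\log\log n)$ edges, as we show below.
\end{proof}

We now prove Theorem~\ref{thm:core}. Multiply all input weights by $n$, and let $L$ be the Laplacian of the input so far. Set
\[
k=\lceil10^4\eps^{-2}\rceil,\qquad\sigma=k^{-1/2},\qquad t=\lceil(\log\log n)^2\rceil,\qquad\eta=2^{-t^2},\qquad g=10t^2 .
\]
Both $2^{-t}$ and $\eta$ are smaller than any inverse polylogarithm, and $2(\Delta^2+1)^t\le\eta^{-1/2}$.

The algorithm is shown in Figure~\ref{fig:core}. It stores an incomplete batch of edges, a pool $\Gamma$, and a graph $H$ of girth greater than $g$. We write $Z$ for the graph of all the weight ever taken out of the pool. The graph $Z$ is not stored, and $H$ is a reweighted subgraph of it. The maintained sparsifier is the union of the incomplete batch, $\Gamma$ and $H$.

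\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{5.4in}
\textsc{GirthSparsify}. For each batch of $n$ edges:
\begin{enumerate}
\item Add the batch to $\Gamma$ by merge-and-reduce.
\item Scan $\Gamma$, adding an edge to an initially empty set $S$ whenever $H\cup S$ keeps girth greater than $g$. Stop the scan if $|S|$ reaches $(k+1)n$.
\item If $|S|<(k+1)n$, re-encode $\Gamma$ relative to $H\cup S$ and wait for the next batch.
\item Otherwise perform a \emph{round}, and then return to step 2:
\begin{enumerate}
\item Move weight from the edges of $S$ into $H$ (Section~\ref{sec:peel}).
\item Update the anchors of their endpoints (Section~\ref{sec:anchor}).
\item Shrink $H$ to $\Oh(kn)$ edges by a random walk (Section~\ref{sec:walk}).
\end{enumerate}
\end{enumerate}
\end{minipage}}
\caption{Sparsifying a stream of small degree.}\label{fig:core}
\end{figure}

\subsection{The Pool and Its Pieces}\label{sec:peel}

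\paragraph{Merge-and-reduce.}
A new batch is placed at level $0$. Two graphs at level $j$ are replaced by one at level $j+1$, obtained by applying \textsc{Reduce} to their union. The highest level is at most $\ell=\lceil\log\Delta\rceil$, and we use $\gamma=\eps/(2\ell)$. Whenever a pool weight is set or changed, we round it down to an integer with at most $\beta$ significant bits, for a suitable $\beta=\Oh(\log\log n)$. Edges of weight zero are deleted.

\paragraph{Encoding.}
We store explicitly an unweighted simple reference graph $F$, whose edges are pairs that have occurred in the input. Its degrees are at most $\Delta$. Each pool edge is recorded at one endpoint as a path of length at most $g$ in $F$, described by positions in adjacency lists. The edges of a new batch are appended to $F$. In step 3, $F$ is replaced by $H\cup S$. This is possible because every pool edge outside $S$ closes a cycle of length at most $g$ with $H\cup S$. During rounds the old $F$ is kept.

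\paragraph{Pieces.}
In a round, put $S_{-1}=S$. For $i=0,1,2,\dots$, take the edges of $S_{i-1}$ whose pool weight is at least $2^i$, and view them as an unweighted graph. Obtain $S_i$ by applying two \emph{cleaning} rules for as long as possible.
\begin{itemize}
\item If a vertex has degree between $1$ and $k-1$, drop its edges.
\item In a component with at least one edge, find a vector orthogonal to the constants whose Laplacian Rayleigh quotient is at most twice the minimum. If the quotient is at most $1/(2\Delta\log^2n)$, the sweep cut from Cheeger's inequality gives a set $U$, containing at most half of the component, with at most $|U|/\log n$ boundary edges. Drop those edges.
\end{itemize}
A component $P$ of $S_i$ with at least one edge is a \emph{piece}, of \emph{scale} $\omega_P=2^i$. Write $c_P=c_P(x)$ for the mean of a vector $x$ over the vertices of $P$. Every piece has minimum degree at least $k$ and girth greater than $g$, so
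\begin{equation}\label{eq:piece}
|P|\ge2^{g/2}=\eta^{-5},\qquad\text{and}\qquad\sum_{u\in P}(x_u-c_P)^2\le\kappa\sum_{uv\in P}(x_u-x_v)^2\quad\text{with }\kappa=4\Delta\log^2n .
\end{equation}
If two pieces of one round share a vertex, then the one of larger scale is contained in the other.

For $e\in S_0$, let $P_e$ be the piece of largest scale that contains $e$, and let $\omega_e$ be that scale. Let $z_e$ be the pool weight of $e$ if this is less than $2\omega_e$, and let $z_e=\omega_e$ otherwise. We subtract $z_e$ from the pool weight, and add a new edge of weight $z_e$ to both $Z$ and $H$. Note that
\begin{equation}\label{eq:scale}
\omega_e\le z_e<2\omega_e,\qquad\omega_e\le\sum_{P\ni e}\omega_P\le2z_e .
\end{equation}

\begin{lemma}\label{lem:pool}
There are at most $\Delta$ rounds. The Laplacians of the incomplete batch, $\Gamma$ and $Z$ sum to a matrix between $(1-\eps)L$ and $L$. The pool has $\Oh(\ell^3n\eps^{-2})$ edges and is maintained in $\Oh(n\eps^{-2})$ words, provided that $H$ has $\Oh(kn)$ edges.
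\end{lemma}

\begin{proof}
Within a round, the first cleaning rule applies at most once to each vertex. Components only shrink, so a vertex lies in the set $U$ of the second rule at most $\log n$ times. Hence at most $(k-1)n+n$ edges are dropped by cleaning. Each of the other edges of $S$, of which there are at least $n$, leaves the pool completely. At most $\Delta n/2$ edges ever enter the pool, which bounds the number of rounds.

Neither reducing nor rounding increases a Laplacian. So the graphs ever placed at one level sum to at most $L$, and the reductions lose at most $\ell\gamma L$ in total. Rounding a weight $w$ loses at most $2^{1-\beta}w+1$, and input weights are at least $n$. Thus the roundings at entry, those at any one level, and those in any one round each lose at most $(2^{1-\beta}+1/n)L$. For suitable $\beta$, the total loss is at most $\eps L$.

The pool has $\Oh(\ell n\gamma^{-2})=\Oh(\ell^3n\eps^{-2})$ edges. Each takes $\Oh(g\log\Delta+\beta+\log\log n)=\Oh((\log\log n)^5)$ bits. Including the space used by Lemma~\ref{lem:reduce}, this is $\Oh(n\eps^{-2}(\log\log n)^8)$ bits plus $\Oh(n)$ words. The graphs $F$ and $S$ take $\Oh(kn)$ words.
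\end{proof}

It remains to show that $H$ stays small and approximates $Z$.

\subsection{Anchors}\label{sec:anchor}

The walk will preserve the degree of each vertex. This is not enough at a vertex that joins two otherwise poorly connected pieces, so we split such vertices.

From now on $Z$ and $H$ are graphs on \emph{nodes}, which are the vertices together with some clones of them. Clones are identified with their vertices in the girth test and in the maintained sparsifier. Splitting vertices does not decrease girth. Each node that occurs in $Z$ stores the name and scale of one piece containing it, called its \emph{anchor}. We also store a weighted graph $\cC$ whose vertices are the pieces. A matrix $J$, initially $\mu I$, is used only in the analysis.

In a round, process the vertices $v$ of $S_0$ in turn. Let $P$ be the piece of this round of largest scale that contains $v$. If $v$ has no anchor, its anchor becomes $P$. Otherwise let $Q$ be its anchor and put $\omega=\min(\omega_P,\omega_Q)$. Compute an upper bound $r$, tight to a factor $2$, on the effective resistance between $P$ and $Q$ in $\cC$. It is infinite if they are not connected.
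\begin{itemize}
\item If $\omega r\le\eta^4$, the pair \emph{passes}. If moreover $\omega_P>\omega_Q$, the anchor of $v$ becomes $P$.
\item Otherwise there is a \emph{conflict}. A new clone $v'$, with anchor $P$, replaces $v$ in all pieces and all new edges of this round. We add to $\cC$ an edge $PQ$ of weight $\omega$, and add $\eta^2\omega\,b_{vv'}b_{vv'}^\top$ to $J$.
\end{itemize}

By~\eqref{eq:piece}, there are at most $p=\Oh(\Delta\eta^5n\log n)$ pieces in all. A conflict either joins two components of $\cC$, or multiplies its weighted count of maximal spanning forests by at least $1+\eta^4/2$. This count never decreases and is at most $\poly(n)^p$. So there are $\Oh(p\eta^{-4}\log n)\le n$ conflicts. In particular, there are at most $2n$ nodes, and $\cC$ fits in $\Oh(n)$ words.

We work in dimension $2n$, with
\[
M=L_Z+J,\qquad L_Z=D-A,
\]
where $D$ holds the weighted degrees of $Z$ and $A$ is its adjacency matrix. The algorithm stores $D$. Below we consider only nodes with $D_u>0$. Such a node meets at most $\Delta^2$ edges of $Z$, and its anchor has the largest scale among the pieces containing it. Writing $\omega_u$ for that scale, we get
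\begin{equation}\label{eq:deg}
k\,\omega_u\le D_u\le2\Delta^2\omega_u .
\end{equation}
Given a vector $x$, let $\bar x_u$ be the mean of $x$ over the anchor of $u$, and let $h=x-\bar x$.

\begin{lemma}\label{lem:split}
If $\norm x_M\le1$, then
\begin{enumerate}
\item[(a)] $\sum_uD_uh_u^2\le4\Delta^2\kappa$;
\item[(b)] $z_e(\bar x_u-\bar x_v)^2\le\eta$ for every edge $e=uv$ of $Z$;
\item[(c)] $(Jx)_u^2\le\eta D_u$ for every node $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:piece} and~\eqref{eq:scale},
\[
\cV:=\sum_P\omega_P\sum_{u\in P}(x_u-c_P)^2\le2\kappa\,x^\top L_Zx\le2\kappa .
\]
Together with~\eqref{eq:deg}, this gives (a). For (c), note that $(Jx)_u^2\le J_{uu}\,x^\top Jx$ and $J_{uu}\le\mu+\Delta\eta^2\omega_u\le\eta D_u$.

For (b), consider first a conflict. It satisfies
\[
\omega(c_P-c_Q)^2\le3\omega\bigl[(c_P-x_{v'})^2+(x_{v'}-x_v)^2+(x_v-c_Q)^2\bigr].
\]
A pair $(v',P)$ occurs in one conflict, and a pair $(v,Q)$ in at most $\Delta$. Summing, the vector $(c_P)_P$ has energy at most $3(\Delta+1)\cV+3\eta^{-2}\le4\eta^{-2}$ in $\cC$. By the definition of effective resistance, every pair that has passed satisfies
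\begin{equation}\label{eq:pass}
|c_P-c_Q|\le2\eta\big/\sqrt{\min(\omega_P,\omega_Q)} .
\end{equation}

Now let $u$ be an endpoint of $e$. Let $P$ be the piece of largest scale containing $u$ in the round that created $e$. Then $P\subseteq P_e$, so $\omega_e|P|(c_P-c_{P_e})^2\le\cV$. By~\eqref{eq:piece}, $|c_P-c_{P_e}|\le\eta/\sqrt{\omega_e}$.

At the end of that round, the anchor of $u$ is either $P$ or a piece of at least the same scale that passed with $P$. Each later change of anchor is along a pair that passed, and at least doubles the scale. Summing~\eqref{eq:pass} as a geometric series gives $|\bar x_u-c_{P_e}|\le10\eta/\sqrt{\omega_e}$. The same holds for the other endpoint. Hence $z_e(\bar x_u-\bar x_v)^2\le800\eta^2\le\eta$.
\end{proof}

\subsection{The Walk}\label{sec:walk}

Let $w_e$ be the weight of an edge in $H$. For an endpoint $u$ of $e$, let $d_{e,u}$ be the value of $D_u$ just after the edges of the round that created $e$ were added. We store $z_e$ and both values $d_{e,u}$ with the edge. For $e=uv$, define
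\[
\capa_e=\min\Bigl\{\frac{\sqrt{d_{e,u}D_u}}{k},\ \frac{\sqrt{d_{e,v}D_v}}{k},\ \Delta^2z_e\Bigr\}.
\]
The geometric means make the cap of an old edge grow more slowly than the degrees. This is what allows a single reserve function to pay for all of its moves. An edge is \emph{free} if $\zeta<w_e<\capa_e$. Consider the following linear forms in $w$, of which there are at most $4n+1$:
\begin{equation}\label{eq:forms}
\sum_{e\ni u}w_e\quad\text{and}\quad\sum_{e\ni u}\frac{w_e}{\sqrt{d_{e,u}}}\quad\text{for each node }u,\qquad\qquad\sum_e\frac{w_e}{z_e}.
\end{equation}

While the number $N$ of free edges is at least $50n$, we do the following. Let $C$ be the matrix of the forms~\eqref{eq:forms}, restricted to the free edges. Apply Lemma~\ref{lem:step} to $K=\Xi\,C^\top C$, which has rank at most $N/10$; here $\Xi$ is a large polynomial. Set $w\leftarrow w+\delta\xi$, and discard the edges of weight at most $\zeta$.

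In the analysis, a discarded edge keeps its last weight, and the sums in~\eqref{eq:forms} run over all edges of $Z$. We take $\delta$ small enough for Theorem~\ref{thm:game}, and so that a step changes each weight by less than $\zeta$. We abort after a total of $T/\delta^2$ steps. A step changes each form by at most $\delta\sqrt{N/\Xi}$. Choosing $\Xi$ last, we ensure that each form always stays within $1$ of its value at $w=z$. By~\eqref{eq:scale}, \eqref{eq:deg} and the definition of the caps, we always have
\begin{equation}\label{eq:wbound}
w_e\le2\min(D_u,D_v)/k,\qquad w_e\le2\Delta^2z_e .
\end{equation}

\begin{lemma}\label{lem:size}
After each round, $H$ has $\Oh(kn)$ edges.
\end{lemma}

\begin{proof}
Fewer than $50n$ edges are free, and there are at most $\sum_ew_e/\capa_e$ others. For each node, $\sum_{e\ni u}z_e/\sqrt{d_{e,u}}\le\int_0^{D_u}dy/\sqrt y=2\sqrt{D_u}$. Also, $Z$ has at most $\Delta^2n$ edges. Since the forms~\eqref{eq:forms} are preserved up to $1$,
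\[
\sum_e\frac{w_e}{\capa_e}\le\sum_u\frac{k}{\sqrt{D_u}}\bigl(2\sqrt{D_u}+1\bigr)+\frac{\Delta^2n+1}{\Delta^2}\le7kn.\qedhere
\]
\end{proof}

We view each round as one insertion in the game of Section~\ref{sec:game}, followed by steps. The reserve function of $e=uv$ is
\[
\psi_e(w)=\sum_{d}\frac{d}{k^2}\ln\Bigl(1+\frac{kw}{d}\Bigr),\qquad\text{summed over the three values }d=d_{e,u},\ d_{e,v},\ k\Delta^2z_e .
\]
It satisfies $0\le\psi_e'\le3/k=3\sigma^2$ and $-\psi_e''(w)=\sum_dd^{-1}(1+kw/d)^{-2}$. If $d\le d'$ and $w\le\sqrt{dd'}/k$, then $d^{-1}(1+kw/d)^{-2}\ge1/(4d')$. So a free edge has
\begin{equation}\label{eq:rho}
\rho_e\ge\frac1{D_u}+\frac1{D_v}+\frac1{k\Delta^2z_e}.
\end{equation}

\subsection{Outliers Are Spread Out}

We now verify~\eqref{eq:legal}. Everything in this subsection holds whatever the outcomes of the random steps. The first lemma bounds the error on small sets.

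\begin{lemma}\label{lem:local}
For every set $U$ of at most $2^g$ nodes,
\[
\norm{(D^{-1/2}AD^{-1/2})[U]}\le16\sigma,\qquad\norm{(D^{-1/2}E^\pm D^{-1/2})[U]}\le40\sigma .
\]
\end{lemma}

\begin{proof}
Let $Y$ be a weighted adjacency matrix of a graph of girth greater than $g$, with rows of Euclidean norm at most $r$. We claim that $\norm{Y[U]}\le4r$. The edges used by closed walks of length $g$ from a given node form a tree. On a rooted tree, the matrix is $Y_1+Y_1^\top$, where $Y_1$ holds the entries from parents to children. The rows of $Y_1$ have disjoint supports, so $\norm{Y_1}\le r$. Thus every diagonal entry of $Y[U]^g$ is at most $(2r)^g$. As $g$ is even, $\norm{Y[U]}^g\le|U|(2r)^g\le(4r)^g$.

Let a piece $P$ have unweighted adjacency matrix $A_P$ and degrees $\deg_P$. After normalizing by these degrees, its rows have norm at most $\sigma$. So for $x\ge0$ supported on $U$, we have $x^\top A_Px\le4\sigma\sum_u\deg_P(u)x_u^2$. By~\eqref{eq:scale}, $A\le2\sum_P\omega_PA_P$ entrywise, and $\sum_P\omega_P\deg_P(u)\le2D_u$. The first bound follows, since $A$ is nonnegative.

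For the second, split $E^\pm$ into five parts, and normalize each by $D$.
\begin{itemize}
\item The adjacency matrix of $Z$ contributes at most $16\sigma$.
\item The graph $H$ has girth greater than $g$ and degrees at most $2D_u$. By~\eqref{eq:wbound}, its normalized rows have norm at most $2\sigma$, so its adjacency matrix contributes at most $8\sigma$.
\item The adjacency matrix of the discarded edges contributes at most $\Delta^2\zeta\le\sigma$.
\item The degrees under $w$ and $z$ differ by at most $1\le\sigma D_u$, which contributes at most $\sigma$.
\item The reserve term is between $0$ and $3\sigma\sum_ew_eb_eb_e^\top\preceq12\sigma D$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:legal}
Every free edge satisfies~\eqref{eq:legal}.
\end{lemma}

\begin{proof}
Fix a free edge $e=uv$. Let $\cB_r$ be the set of nodes within $r$ hops of $\{u,v\}$ in $Z$. Then $|\cB_t|\le\eta^{-1/2}\le2^g$. Write $\norm{\cdot}_r$ for the Euclidean norm restricted to $\cB_r$, and put $N_r(x)=\norm{D^{1/2}h}_r$, where $h=x-\bar x$ as before. By Lemma~\ref{lem:split}(b) and~\eqref{eq:rho},
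\begin{equation}\label{eq:grad}
|b_e^\top x|\le|b_e^\top h|+|b_e^\top\bar x|\le\sqrt{\rho_e}\,\bigl(N_0(x)+\eta^{1/5}\norm x_M\bigr).
\end{equation}

By~\eqref{eq:wbound}, the coefficient of an edge $f$ in $E^\pm$ is at most $3\Delta^2z_f$ in absolute value. So Lemma~\ref{lem:split}(b) and (c) show that, at every node $y$, each of $L_Z\bar x$, $E^\pm\bar x$ and $Jx$ is at most $3\Delta^4\sqrt{\eta D_y}\,\norm x_M$ in absolute value. After multiplication by $D^{-1/2}$, each of these three vectors has norm at most $3\Delta^4\eta^{1/4}\norm x_M$ on $\cB_t$.

We have $Dh=Ah+Mx-L_Z\bar x-Jx$. On $\cB_r$, the vector $Ah$ depends only on the values of $h$ on $\cB_{r+1}$. So for $r<t$, Lemma~\ref{lem:local} gives
\begin{equation}\label{eq:rec}
N_r(x)\le16\sigma N_{r+1}(x)+\norm{D^{-1/2}Mx}_r+\eta^{1/5}\norm x_M .
\end{equation}
Lemma~\ref{lem:split}(a) gives $2^{-t}N_t(x)=o(\norm x_M/\log n)$.

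\emph{Outliers.} Fix a sign, and let $\tau_r$ be the maximum of $N_r(x)$ over $x\in O^\pm$ with $\norm x_M\le1$. Expanding such an $x$ in generalized eigenvectors, we find $x'\in O^\pm$ with $\norm{x'}_M\le1$ and $Mx=E^\pm x'/\lambda$. Split $x'=(x'-\bar x')+\bar x'$. Lemma~\ref{lem:local} bounds the first part, and the estimate above bounds the second:
\[
\norm{D^{-1/2}Mx}_r\le(40\sigma/\lambda)\,\tau_{r+1}+\eta^{1/5}.
\]
Now~\eqref{eq:rec} yields $\tau_r\le\tau_{r+1}/2+2\eta^{1/5}$. Hence $\tau_0\le2^{-t}\tau_t+4\eta^{1/5}=o(1/\log n)$, and~\eqref{eq:grad} gives the second condition in~\eqref{eq:legal}.

\emph{Resistance.} Take $x=M^{-1}b_e$, and put $R=b_e^\top x=\norm x_M^2$. By~\eqref{eq:rho}, $\norm{D^{-1/2}Mx}_r\le\sqrt{\rho_e}$. Iterating~\eqref{eq:rec}, with $16\sigma\le0.16$, gives $N_0(x)\le1.2\sqrt{\rho_e}+o(\sqrt R)$. By~\eqref{eq:grad}, $R\le1.2\rho_e+o(\sqrt{\rho_eR})$, so $R\le2\rho_e$.
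\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
The space bound follows from Lemmas~\ref{lem:pool} and~\ref{lem:size} and the bound on conflicts. By Lemma~\ref{lem:legal}, all steps are allowed in the game. Theorem~\ref{thm:game} shows that, with high probability, the algorithm does not abort and $\pm\sum_e(w_e-z_e)b_eb_e^\top\preceq3\lambda M$ at all times.

Apply this to a vector $x$ on the vertices, extended by giving each clone the value of its vertex. The terms of $J$ created by conflicts vanish, and the squared norm of $x$ grows by a factor at most $2n$. So, after identifying clones, the error is dominated by $3\lambda(L+2n\mu I)$, and hence by $6\lambda L$ by Fact~\ref{fact:reg}. The discarded edges contribute at most $\zeta L$. Thus $\pm(L_H-L_Z)\preceq\Oh(\eps)L$, and Lemma~\ref{lem:pool} completes the proof.
\end{proof}

\section{Streaming Sparsification at High Accuracy}\label{sec:small}

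Theorem~\ref{thm:robust} proves Theorem~\ref{thm:main} for $\eps\ge\log^{-9}n$. Now let $\eps<\log^{-9}n$, and let the stream be fixed in advance. Set
\[
k=\lceil\log^7n\rceil,\qquad\alpha=k\log^3n,\qquad q=\lceil1/(k\eps^2)\rceil .
\]
We run $q$ independent copies of the algorithm in Figure~\ref{fig:coarse} on the same stream, and output the average of their graphs. Each copy uses $\Oh(kn)$ words. So the total space, and the size of the output, are $\Oh(n\eps^{-2})$.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{5.4in}
\textsc{CoarseSparsify}. Run $\textsc{Filter}(\alpha)$ with $\widehat G=H$, and add the edges it passes on to $H$. Whenever $H$ has $10kn$ edges, perform a \emph{phase}:
\begin{enumerate}
\item Fix $M_0=L_H+\mu I$. For each edge choose a power of two $\capa_e$ with
\[ 1/(4k)\le\capa_e\cdot b_e^\top M_0^{-1}b_e\le1/k .\]
Call $e$ free if $\zeta<w_e<\capa_e$.
\item While at least $kn$ edges are free:
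\begin{enumerate}
\item Draw $\xi$ from Lemma~\ref{lem:step}, for the matrix on the free edges given by
\[ K_{ef}=\tfrac{k^2}{10}\capa_e\capa_f\,(b_e^\top M_0^{-1}b_f)^2 .\]
\item Set $w_e\leftarrow w_e+\delta\capa_e\xi_e$, and discard the edges of weight at most $\zeta$.
\end{enumerate}
\end{enumerate}
\end{minipage}}
\caption{One of the independent copies.}\label{fig:coarse}
\end{figure}

The matrix $K$ is an entrywise square of a Gram matrix, and its diagonal entries are at most $1/10$. So Lemma~\ref{lem:step} applies. Again $\delta$ is small enough that a step changes each weight by less than $\zeta$.

A copy plays two games. The first is that of Lemma~\ref{lem:filter}. The second consists of the phases, with $M=L_{G'}+\mu I$. We stop the analysis as soon as the conclusion of Corollary~\ref{cor:crude} fails in either game. Until then $L_H+\mu I$ is within $1\pm o(1)$ of $L_{G'}+\mu I$. So $H$ is accurate, and a free edge has $w_eb_e^\top M^{-1}b_e\le2/k$. The corollary therefore applies to both games, and with high probability we never stop.

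At the end of a phase, the number of edges that are not free is at most
\[
\sum_ew_e/\capa_e\le4k\tr(M_0^{-1}L_H)\le8kn .
\]
So a phase removes at least $kn$ edges. By Lemma~\ref{lem:filter}, there are $\Oh(\alpha\log n/k)$ phases.

Let $L=L_G+\mu I$ for the final graph $G$, and put $a_e=L^{-1/2}b_e$. Let $w_e^0$ be the input weight of $e$. Follow its weight $w_e$ through the filter and the phases, letting it keep its last value if it is discarded. At the end of the stream, or at the stopping time, define
\[
X=\sum_e(w_e-w_e^0)\,a_ea_e^\top .
\]

\begin{lemma}\label{lem:moments}
We have $\Ex X=0$, $\norm X\le1$ and $\norm{\Ex X^2}=\Oh(1/k)$. For every symmetric $Y$ with $\norm Y_F\le1$, we have $\Ex(\tr YX)^2=\Oh(1/(k\log^3n))$.
\end{lemma}

\begin{proof}
The weights form a martingale with a bounded number of steps, so $\Ex X=0$. Before the stopping time both games have error $o(1)$, and a single step is tiny, so $\norm X\le1$.

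Before the stopping time we also have $L_H+\mu I\preceq2L$. So $e$ moves only while $w_e<4/(k\norm{a_e}^2)$, and a step at most doubles its weight. Either $e$ never moves, or its weight never exceeds $8/(k\norm{a_e}^2)$. In both cases the expected sum of its squared increments is
\[
\Ex w_e^2-(w_e^0)^2\le\frac{8w_e^0}{k\norm{a_e}^2}.
\]
For the increments made in the filter, the same bound holds with $\alpha$ in place of $k$. Martingale increments are orthogonal and the steps are sub-isotropic. Therefore
\[
\Ex X^2\preceq16\sum_e\frac{8w_e^0}{k\norm{a_e}^2}\,(a_ea_e^\top)^2\preceq\frac{128}{k}I .
\]

For the last claim, we add up the variances of the steps. The filter moves one edge at a time, so it contributes at most
\[
\sum_e\frac{8w_e^0}{\alpha\norm{a_e}^2}\,(a_e^\top Ya_e)^2\le\frac8\alpha\sum_ew_e^0\norm{Ya_e}^2\le\frac8\alpha .
\]
In a phase, define the linear map $\mathcal A\xi=\sum_e\xi_e\capa_eM_0^{-1/2}b_eb_e^\top M_0^{-1/2}$. With the Frobenius inner product, $\mathcal A^*\mathcal A=10K/k^2$. So Lemma~\ref{lem:step} gives $\Cov(\mathcal A\xi)\preceq(10/k^2)I$. A step changes $X$ by $\delta\,U(\mathcal A\xi)U^\top$, where $U=L^{-1/2}M_0^{1/2}$ has $\norm U^2\le2$. Its contribution to the variance of $\tr YX$ is thus at most $40\delta^2/k^2$.

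Consider the sum of $(w_e/\capa_e)^2$ over the edges that are free at the start of a phase. It never exceeds $40kn$, and each step raises its expectation by at least $\delta^2kn/20$. So a phase has $\Oh(\delta^{-2})$ steps in expectation, conditionally on its start. Altogether,
\[
\Ex(\tr YX)^2=\Oh\Bigl(\frac1\alpha+\frac{\alpha\log n}{k}\cdot\frac1{k^2}\Bigr)=\Oh\Bigl(\frac1{k\log^3n}\Bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\eps<\log^{-9}n$]
Let $\bar X$ be the average of the $q$ independent copies of $X$. By Lemma~\ref{lem:moments}, Theorem~\ref{thm:bvh} applies with
\[
\sigma_0=\Oh(\eps),\qquad v_0=\Oh(\eps/\log^{3/2}n),\qquad R_0=1/q\le k\eps^2=\Oh(\eps/\log^2n).
\]
Taking $s=\Theta(\log n)$ gives $\norm{\bar X}=\Oh(\eps)$ with high probability.

With high probability, no copy is stopped. In that case the Laplacian of the output differs from $L_G$ by $L^{1/2}\bar XL^{1/2}$, apart from the discarded weights. These contribute at most $\zeta L_G\preceq\eps L_G$. By Fact~\ref{fact:reg}, the output is a $(1\pm\Oh(\eps))$-spectral sparsifier of $G$.
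\end{proof}

\end{document}
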